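\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\mm}{\mathfrak m}
\newcommand{\MF}{\mathcal F}
\newcommand{\MG}{\mathcal G}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Closed blocks and Koszul filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a Koszul filtration for the algebra defined by the binomial edge ideal of any claw-free graph whose blocks are closed. We then exhibit a graph on nine vertices whose algebra is Koszul but has no Koszul filtration, over any field and for any choice of linear forms. It follows that the algebras of all induced subgraphs of a graph have Koszul filtrations if and only if the graph is claw-free and the binomial edge ideal of each of its blocks has a quadratic Gr\"obner basis.
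\end{abstract}
\maketitle

\section*{Introduction}

Let $K$ be a field and $R$ a standard graded $K$-algebra with graded maximal ideal $\mm$. The algebra $R$ is Koszul if $R/\mm$ has a linear resolution. This is a condition on an infinite resolution, and in practice it is mostly verified by one of two methods. The first is to find a quadratic Gr\"obner basis. The second, due to Conca, Trung and Valla \cite{CTV}, is to find a \emph{Koszul filtration}. This is a family $\MF$ of ideals generated by linear forms, containing $0$ and $\mm$, such that for every nonzero $I\in\MF$ there is $J\in \MF$ with $J\subsetneq I$, $I/J$ cyclic and $J:I\in\MF$. All members of such a family have linear resolutions \cite[Proposition 1.2]{CTV}.

Ene, Herzog and Hibi \cite{EHH3} compared the two methods for binomial edge ideals. Let $G$ be a finite simple graph on $[n]$, let $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$, and let $J_G\subset S$ be generated by the minors $f_{ij}=x_iy_j-x_jy_i$ with $\{i,j\}\in E(G)$, see \cite{HHHKR,Oh}. We set $R_G=S/J_G$. The graphs for which $J_G$ has a quadratic Gr\"obner basis are the \emph{closed} graphs \cite{HHHKR,CR}. It is shown in \cite{EHH3} that $R_G$ has a Koszul filtration if $G$ is closed, and also if $G$ is the net, which is not closed. The authors then ask for a classification of the graphs $G$ for which $R_G$ has a Koszul filtration.

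The corresponding problem for the Koszul property has recently been solved. Completing the work begun in \cite{EHH2}, LaClair, Mastroeni, McCullough and Peeva \cite{LMMP} proved that $R_G$ is Koszul if and only if $G$ is chordal and contains no induced claw or tent. Their proof deletes one edge at a time and does not produce a filtration. One might expect that each of these algebras has one. In this paper we show that this is not so, and we find the missing obstruction.

In Section~\ref{one} we prove that $R_G$ has a Koszul filtration whenever $G$ is claw-free and all its blocks are closed (Theorem~\ref{blocks}). This contains both results of \cite{EHH3} just mentioned. The new point is to contract edges as well as to delete vertices, so the ideals of the filtration are in general not generated by variables.

In Section~\ref{two} we consider the graph $T$ on $[9]$ which consists of a clique on $\{1,\ldots,6\}$ and three further vertices $7,8,9$, joined to $\{1,2\}$, $\{3,4\}$ and $\{5,6\}$, respectively. It is one of the thick nets, and $R_T$ is Koszul by \cite{LMMP}. We prove that $R_T$ has no Koszul filtration (Theorem~\ref{none}). Koszul algebras without Koszul filtrations have been known since \cite{CRV}. Recent examples are an algebra with a quadratic Gr\"obner basis \cite{BNTW} and the pinched Veronese \cite{B}. The difficulty for $R_T$ is that a filtration may begin with a regular sequence of linear forms, which destroys the multigrading. We therefore work in the homotopy Lie algebra, where two commuting elements give an obstruction that does not depend on coordinates (Lemma~\ref{lie}).

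In Section~\ref{three} we show that these two theorems are complementary. The algebras of all induced subgraphs of $G$ have Koszul filtrations if and only if $R_G$ is Koszul and $G$ has no induced $T$, and this happens if and only if $G$ is claw-free with closed blocks (Theorem~\ref{classification}). This solves the problem of \cite{EHH3} in its hereditary form. Unlike Koszulness, the existence of a Koszul filtration is not known to pass to induced subgraphs. We do not decide whether $R_G$ itself can have a Koszul filtration when $G$ contains $T$ as a proper induced subgraph.

\section{Graphs with closed blocks}
\label{one}

The \emph{claw} is the graph $K_{1,3}$. The \emph{net} is a triangle with a pendant vertex attached to each of its vertices, and the \emph{tent} is a triangle with a further triangle attached to each of its edges. A \emph{block} of $G$ is a maximal $2$-connected subgraph, a bridge, or an isolated vertex. We write $N(v)$ for the set of neighbors of $v$ and $N[v]=N(v)\cup\{v\}$. The vertex $v$ is \emph{simplicial} if $N[v]$ is a clique. A graph is closed if and only if it can be labeled so that all its maximal cliques are intervals \cite[Theorem 2.2]{EHH1}.

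For $c=\sum c_ie_i\in K^n$ and $p=(\lambda,\mu)\in K^2$ we put
\[
x(c)=\sum c_ix_i,\qquad y(c)=\sum c_iy_i,\qquad p(c)=\lambda x(c)+\mu y(c),\qquad p_i=p(e_i),
\]
and $f(c,d)=x(c)y(d)-x(d)y(c)$. If $c$ and $d$ are supported on the same clique, then $f(c,d)\in J_G$. For $U\subset[n]$ we write $x_U=\{x_i: i\in U\}$, and similarly $y_U$. The group $\GL_2(K)$ acts on $R_G$ by acting simultaneously on all pairs $(x_i,y_i)$. Polynomials and their residue classes are denoted by the same symbols.

\begin{Theorem}\label{blocks}
Let $G$ be a claw-free graph all of whose blocks are closed. Then $R_G$ has a finite Koszul filtration.
\end{Theorem}

The proof requires some preparation. We call a family of ideals a \emph{partial filtration} if it satisfies the definition of a Koszul filtration, except that it need not contain $\mm$.

\begin{Lemma}\label{regular}
Let $v$ be a simplicial vertex of $G$.
\begin{enumerate}
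\item[(a)] If $U\subset[n]\setminus\{v\}$, then $y_v$ is regular on $R_G/(x_U)$.
\item[(b)] Every nonzero form in $K[x_v,y_v]$ is regular on $R_G$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Label $G$ so that $v=1$ and $U$ is a final segment of $[n]$, and use the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$. By \cite[Theorem 2.1]{HHHKR}, $J_G$ has a Gr\"obner basis of binomials $u_\pi f_{ij}$ with $i<j$. Here $\pi$ runs through certain induced paths from $i$ to $j$, and $u_\pi$ is a monomial in the variables of the interior vertices of $\pi$. If the initial term $u_\pi x_iy_j$ is divisible by a variable in $x_U$, then so is $u_\pi x_jy_i$. By Buchberger's criterion these binomials, together with $x_U$, form a Gr\"obner basis of $(J_G,x_U)$. A simplicial vertex is never an interior vertex of an induced path. Hence $y_1$ divides none of the initial terms, and (a) follows.

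(b) We may assume that $K$ is algebraically closed. The form is then a product of linear forms, each of which is regular by (a) and the action of $\GL_2(K)$.
\end{proof}

The next lemma extends the computations of colon ideals made in \cite{EHH3} for closed graphs.

\begin{Lemma}\label{colon}
The following hold in $R_G$.
\begin{enumerate}
\item[(a)] $(x_v):y_v=(x_{N[v]})$ for every vertex $v$.
\item[(b)] If $U\subset N(v)$ and $v$ is simplicial in $G-U$, then $(x_U):x_v=(x_U,y_U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) follows from $R_G/(x_v)=R_{G-v}[y_v]/(y_vx_u: u\in N(v))$. For (b), we have $x_vy_u=x_uy_v\in(x_U)$ for $u\in U$, and $x_v$ is regular on $R_G/(x_U,y_U)=R_{G-U}$ by Lemma~\ref{regular}.
\end{proof}

\begin{Lemma}\label{oneblock}
Let $B$ be a connected closed graph and $v$ a simplicial vertex of $B$. Then $R_B$ has a finite partial filtration $\MF$ such that
\begin{enumerate}
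\item[(i)] $y_v$ is regular on $R_B/I$ for all $I\in\MF$;
\item[(ii)] for some $D\in\MF$ the natural map $K[x_v,y_v]\to R_B/D$ is an isomorphism.
\end{enumerate}
\end{Lemma}

\begin{proof}
Label $B$ by $[m]$ so that its maximal cliques are intervals, and put $r(i)=\max N[i]$. Then $[i,r(i)]$ is a clique, $r$ is nondecreasing, and $r(i)>i$ for $i<m$. Let $B_i$ be the induced subgraph on $[i,m]$. We set
\[
d_k=e_k\ \text{ for } k<v,\qquad d_k=e_k-e_{k+1}\ \text{ for } v\le k<m,
\]
and $D_i=(x(d_k),y(d_k): k<i)$. Passing to $R_B/D_i$ deletes the vertices $k<\min(i,v)$ and identifies the vertices $k$ with $v\le k<i$ with $i$. If $k<i<j$ and $\{k,j\}$ is an edge, then $\{i,j\}$ is an edge. Therefore $R_B/D_i=R_{B_i}$. Under this identification $y_v$ becomes $y_{v(i)}$, where $v(i)=\max(v,i)$ is simplicial in $B_i$. In particular, $D_1=0$, and $D_m$ satisfies (ii).

Let $i<m$. In $B_i$ we have $N[i]\subset N[i+1]$, so the substitution $x_i\mapsto x(d_i)$, $y_i\mapsto y(d_i)$ defines an automorphism of $R_{B_i}$. It preserves the ideal $(x_i,\ldots,x_{r(i)})$. By Lemmas~\ref{regular} and~\ref{colon}(a), the form $x(d_i)$ is regular on $R_{B_i}$, and in this ring
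\begin{equation}\label{half}
(x(d_i)):y(d_i)=(x_i,\ldots,x_{r(i)}).
\end{equation}

Let $\MF$ consist of the ideals
\begin{align*}
I_{i,j}&=D_i+(x(d_i),\ldots,x(d_{j-1})) &&\text{for } i\le j\le r(i),\\
I_{i,r(i)+1}&=D_i+(x_i,\ldots,x_{r(i)}),
\end{align*}
where $1\le i\le m$. Note that $I_{i,i}=D_i$. For $i<m$ the module $D_{i+1}/I_{i,i+1}$ is generated by $y(d_i)$, and \eqref{half} gives
\[
I_{i,i+1}:D_{i+1}=I_{i,r(i)+1}.
\]
For $i\le j\le r(i)$ the module $I_{i,j+1}/I_{i,j}$ is generated by $x(d)$, where $d=d_j$ if $j<r(i)$ and $d=e_j$ if $j=r(i)$. We claim that
\begin{equation}\label{next}
I_{i,j}:I_{i,j+1}=D_j .
\end{equation}
Indeed, for $i\le k<j$ both $d_k$ and $d$ are supported on the clique $[i,r(i)]$, so that $x(d)y(d_k)=x(d_k)y(d)\in I_{i,j}$. This shows that $D_j$ is contained in the colon ideal. The other inclusion holds because $I_{i,j}\subset D_j$ and $x(d)$ is regular on $R_B/D_j=R_{B_j}$. Thus $\MF$ is a partial filtration.

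It remains to prove (i). By Lemma~\ref{regular}, $y_v$ is regular on every $R_B/D_j$. By \eqref{next} we have exact sequences
\[
0\to (R_B/D_j)(-1)\to R_B/I_{i,j}\to R_B/I_{i,j+1}\to0 .
\]
Hence it suffices to show that $y_{v(i)}$ is regular on $R_{B_i}/(x_i,\ldots,x_{r(i)})$. If $v(i)>r(i)$, this is Lemma~\ref{regular}(a). Otherwise $v(i)$ is a simplicial vertex of $B_i$ that is equal or adjacent to $i$. Then all its neighbors in $B_i$ lie in $[i,r(i)]$, and $y_{v(i)}$ occurs in no relation of the quotient ring.
\end{proof}

\begin{Lemma}\label{tor}
Let $P=K[x,y]$, let $M$ be a graded $P$-module on which $y$ is regular, and let $N$ be a direct sum of finitely generated graded torsion-free $P$-modules. Then $\Tor_1^P(M,N)=0$.
\end{Lemma}

\begin{proof}
We may assume that $N$ is finitely generated. Embed $N$ in a graded free module of finite rank, with cokernel $C$. Then $\Tor^P_1(M,N)=\Tor^P_2(M,C)$. Since $M\subset M_y$ and $\Tor_3^P$ vanishes, this module embeds in $\Tor_2^{P_y}(M_y,C_y)$. The latter is zero, because graded modules over $P_y=K[x/y][y,y^{-1}]$ have projective dimension at most one.
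\end{proof}

\begin{proof}[Proof of Theorem~\ref{blocks}]
We use induction on the number of vertices. If $G$ has no edges, then $R_G$ is a polynomial ring and the assertion is clear. Otherwise choose a block $B$ with at least two vertices which contains at most one cut vertex of $G$. Let $v$ be this cut vertex if there is one, and a simplicial vertex of $B$ if there is none. Let $G'$ be obtained from $G$ by deleting all vertices of $B$ other than $v$. Since $G$ is claw-free, $v$ is simplicial both in $B$ and in $G'$. With $P=K[x_v,y_v]$ we have
\[
R_G=R_B\otimes_PR_{G'}.
\]
(Gluing at simplicial vertices was used for the Koszul property in \cite{EHH2}.)

The multidegree in the vertices other than $v$ decomposes $R_{G'}$ into finitely generated graded $P$-modules, and these are torsion-free by Lemma~\ref{regular}(b). Let $\MF$ and $D$ be as in Lemma~\ref{oneblock}. By Lemma~\ref{tor}, the exact sequences
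\[
0\to \bigl(R_B/(J:I)\bigr)(-1)\to R_B/J\to R_B/I\to 0
\]
of the partial filtration $\MF$ remain exact after applying $-\otimes_PR_{G'}$. Hence the ideals $IR_G$ with $I\in\MF$ form a partial filtration of $R_G$. It contains $DR_G$, and $R_G/DR_G=R_{G'}$. By induction $R_{G'}$ has a finite Koszul filtration. Adding the preimages of its members, we obtain a finite Koszul filtration of $R_G$.
\end{proof}

\begin{Example}
The line graph of a forest is claw-free and its blocks are cliques, so Theorem~\ref{blocks} applies to it. The net is the smallest such graph that is not closed. The theorem also applies to the graph obtained from $T$ by deleting the edge $\{6,9\}$.
\end{Example}

\section{A Koszul graph without Koszul filtration}
\label{two}

We write $\Delta=\{1,\ldots,6\}$, $A_i=\{2i-1,2i\}$ and $w_i=6+i$ for $i=1,2,3$. Thus $\Delta$ is a clique of $T$ and $N(w_i)=A_i$. The two edges through $w_i$ form the $i$th \emph{branch} of $T$. The graph $T$ is chordal and has no induced claw or tent, so $R_T$ is Koszul by \cite[Theorem 1.2]{LMMP}.

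\begin{Theorem}\label{none}
The algebra $R_T$ has no Koszul filtration, finite or infinite.
\end{Theorem}

Suppose that $\MF$ is a Koszul filtration of $R=R_T$. Koszul filtrations survive field extensions, so we assume that $K$ is algebraically closed. Put $V=S_1$, $W=V^*$ and $Q=(J_T)_2$. For $I\in\MF$ we regard $I_1$ as a subspace of $V$, denote by $(I_1)$ the ideal it generates in $S$, and set
\[
U(I)=I_1^\perp\subset W,\qquad Q(I)=Q\cap (I_1).
\]
Thus $Q(I)$ consists of the quadrics in $Q$ which vanish on $U(I)$.

A \emph{step} is a triple $(I,J,H)$ of members of $\MF$ such that $I=J+(\ell)$ for a linear form $\ell\notin J$, and $H=J:I$. Its \emph{width} is $h=\dim H_1/J_1$. Every member of $\MF$ is reached from $0$ by a chain of steps. Hence, if a member of $\MF$ has a property which $0$ does not have, then there is a step $(I,J,H)$, with $I$ contained in that member, such that $I$ has the property and $J$ does not. We call this a step \emph{at which the property appears}.

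Each $q\in Q(I)$ is congruent to $\ell m$ modulo $(J_1)$ for some $m\in H_1$, and $q\mapsto m$ induces an isomorphism
\begin{equation}\label{width}
Q(I)/Q(J)\cong H_1/J_1 .
\end{equation}
In particular, $Q(I)\subset Q(H)$. Moreover, every $I\in\MF$ satisfies
\begin{equation}\label{cubics}
(I_1)\cap (J_T)_3=I_1Q+VQ(I).
\end{equation}
Indeed, an element $\sum\ell_kg_k$ of the left side, where the $\ell_k$ form a basis of $I_1$, gives a syzygy of $I$ over $R$. This syzygy is a combination of linear ones, and each linear syzygy gives an element of $Q(I)$.

We now recall some facts on Koszul duality, see \cite[Chapters 1 and 2]{PP} and \cite[Section 10]{A}. The quadratic dual $A$ of $R$ is generated by $A_1=W$, and $A_2$ is dual to the preimage of $Q$ in $V\otimes V$. If $I$ is generated by linear forms and has a linear resolution, then $A/AU(I)$ is the quadratic dual of the module $R/I$, and its Hilbert series is $\Hilb_{R/I}(-t)/\Hilb_R(-t)$. Furthermore, $A\cong\Ext_R(K,K)$ is the enveloping algebra of a graded Lie algebra $L$, the homotopy Lie algebra of $R$. We have $L_1=W$ and $L_2=Q^*$, where $z^2$ is the functional $q\mapsto q(z)$. Let $L(I)$ be the subalgebra of $L$ generated by $U(I)$. (Subalgebras are understood to be closed under squares of odd elements.) Then
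\[
L(I)_2=Q(I)^\perp .
\]
Filter $A/AU(I)$ by the length of words in elements of $L$. By the Poincar\'e--Birkhoff--Witt theorem, the associated graded space is the free strictly graded-commutative algebra on $L/L(I)$. In particular, $L\cap AU(I)=L(I)$.

The first part of the proof of the next lemma is the passage from a Koszul filtration to its dual, as in Piontkovski \cite{Pi}.

\begin{Lemma}\label{lie}
Let $(I,J,H)$ be a step of width $h$, and choose $u\in U(J)$ with $\ell(u)=1$.
\begin{enumerate}
\item[(a)] If $\alpha\in L(I)_2$ and $[u,\alpha]\in L(I)$, then $\alpha\in L(H)$.
\item[(b)] Let $\alpha,\beta\in L(J)_2$ satisfy $[\alpha,\beta]=0$ and $[\beta,[z,\alpha]]=0$ for all $z\in W$. If neither $\alpha$ nor $\beta$ belongs to $L(H)$, then $h=1$ and $\alpha\notin L(I)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $E=A/AU(H)$. We first show that $a\mapsto au$ induces an isomorphism
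\[
E(-1)\longrightarrow AU(J)/AU(I).
\]
The annihilator of $WU(I)\subset A_2$ consists of the tensors $t'+m\otimes\ell$, with $t'\in V\otimes J_1$, whose product lies in $Q$. For such a tensor we have $m\in H_1$, so it vanishes on $z\otimes u$ for all $z\in U(H)$. Hence $U(H)u\subset WU(I)$, and the map is well defined. It is surjective because $U(J)=U(I)\oplus Ku$. Since $\Hilb_{R/J}-\Hilb_{R/I}=t\Hilb_{R/H}$, both sides have the same Hilbert series, and the map is bijective.

Its inverse gives a homomorphism $\partial\colon AU(J)\to E$ of left $A$-modules, with kernel $AU(I)$, such that $\partial z=\ell(z)$ for $z\in U(J)$.

(a) We have $\partial\alpha=0$, and so $0=\partial(u\alpha-\alpha u)=-\alpha$ in $E$. Thus $\alpha\in L(H)$.

(b) The elements $v=\partial\alpha$ and $v'=\partial\beta$ lie in the $h$-dimensional subspace $U(J)/U(H)$ of $E_1$. Applying $\partial$ to $[\alpha,\beta]=0$ and to $[\beta,[z,\alpha]]=0$ with $z\in U(J)$, we get
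\[
\alpha v'=\beta v,\qquad \beta z v-\ell(z)\beta\alpha-[z,\alpha]v'=0\qquad\text{in } E.
\]
The classes of $\alpha$ and $\beta$ in $L/L(H)$ are nonzero and of even degree, hence regular in the associated graded algebra of $E$. If $v=0$, then the first equation gives $v'=0$, and the second one with $z=u$ gives $\beta\alpha=0$ in $E$, which is impossible. So $v\neq0$, that is, $\alpha\notin L(I)$. The only term of length three in the second equation is $\beta zv$. Therefore $z\wedge v=0$ for all $z\in U(J)/U(H)$, and $h=1$.
\end{proof}

We say that $I\in\MF$ \emph{preserves} the $i$th branch if no element of $Q(I)$ involves $f_{aw_i}$ with $a\in A_i$, when it is written in the basis of $Q$ given by the edges of $T$. This property passes from $I$ to the members of $\MF$ contained in $I$.

\begin{Lemma}\label{branches}
Let $(I,J,H)$ be a step of width $h$.
\begin{enumerate}
\item[(a)] Suppose that $I$ preserves the $i$th branch, and that there is no $p\ne0$ with $p_a\in I$ for both $a\in A_i$. Then $H$ preserves the $i$th branch.
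\item[(b)] Suppose that $J$ preserves two branches and $H$ preserves neither of them. Then $h=1$, and $I$ preserves neither of them.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\xi_k,\eta_k$ be the basis of $W$ dual to $x_k,y_k$. In $L$ we have $\xi_k^2=\eta_k^2=0$ and $[\xi_k,\xi_l]=[\eta_k,\eta_l]=[\xi_k,\eta_k]=0$. The elements $\chi_{kl}=[\xi_k,\eta_l]=-\chi_{lk}$ vanish on non-edges, and on the edges they form the basis of $L_2$ dual to the $f_{kl}$. Let $\Theta_i$ be the span of the $\chi_{aw_i}$ with $a\in A_i$. Then $I$ preserves the $i$th branch if and only if $\Theta_i\subset L(I)$.

By the Jacobi identity, $[\xi_j,\chi_{kl}]$ and $[\eta_j,\chi_{kl}]$ are alternating in $j,k,l$. So they vanish unless $\{j,k,l\}$ is a triangle of $T$. Write $A_i=\{a,b\}$ and $w=w_i$, and put $\sigma=[\xi_b,\chi_{aw}]$ and $\tau=[\eta_b,\chi_{aw}]$. Then for all $z\in W$,
\begin{equation}\label{action}
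[z,\chi_{aw}]=x_b(z)\sigma+y_b(z)\tau,\qquad [z,\chi_{bw}]=-x_a(z)\sigma-y_a(z)\tau .
\end{equation}

(a) By hypothesis, the vectors $(x_a(z),y_a(z))$ and $(x_b(z),y_b(z))$ with $z\in U(I)$ span $K^2$. Hence \eqref{action} gives $\sigma,\tau\in L(I)$, and then $[W,\Theta_i]\subset L(I)$. Now apply Lemma~\ref{lie}(a).

(b) Let $j\ne i$. By \eqref{action}, $\Theta_j$ commutes with the subalgebra generated by the $\xi_k,\eta_k$ with $k\notin A_j$. This subalgebra contains $\Theta_i$, $\sigma$ and $\tau$. Therefore $[\Theta_i,\Theta_j]=0$ and $[\Theta_j,[W,\Theta_i]]=0$. Now apply Lemma~\ref{lie}(b) to elements of $\Theta_i$ and $\Theta_j$ outside $L(H)$, in both orders.
\end{proof}

We also need the linear syzygies $\sum m_{kl}f_{kl}=0$ of $J_T$, where the sum runs over the edges and $m_{lk}=-m_{kl}$. By the $\ZZ^9$-grading, such a syzygy is a sum of syzygies supported on at most three vertices. Two of the $f_{kl}$ have no linear syzygy, so it is a sum of Hilbert--Burch relations
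\begin{equation}\label{HB}
p_jf_{kl}+p_kf_{lj}+p_lf_{jk}=0,
\end{equation}
one for each triangle $\{j,k,l\}$ of $T$, with $p\in K^2$ depending on the triangle. In particular, if $A_i=\{a,b\}$ and $w=w_i$, then
\begin{equation}\label{coeff}
m_{aw}=p_b,\qquad m_{bw}=-p_a\qquad\text{for some } p\in K^2 .
\end{equation}

Finally, let $c,d\in K^\Delta$, and let $p,p'$ be a basis of $K^2$. Then $p(c)p'(d)=p(d)p'(c)$ in $R$. Hence for every step $(I,J,H)$ with $I=J+(\ell)$ and $p(c)\in J$ we have
\begin{align}
\ell=p(d)\ &\Longrightarrow\ x(c),y(c)\in H,\label{first}\\
\ell=p'(c)\ &\Longrightarrow\ p(K^\Delta)\subset H.\label{second}
\end{align}

Let $\MG$ be the set of all $I\in\MF$ which preserve at least two branches.

\begin{Lemma}\label{stable}
\begin{enumerate}
\item[(a)] No $I\in\MG$ contains $p(K^\Delta)$ for some $p\ne0$.
\item[(b)] If $(I,J,H)$ is a step and $I\in\MG$, then $J,H\in\MG$.
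\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Suppose that a member of $\MG$ preserves the branches $i$ and $j$ and contains $p(Z)$, where $Z=K^{A_i\cup A_j}$. Let $(I,J,H)$ be a step at which the property of containing $p(Z)$ appears. Then $I$ and $J$ preserve both branches, $J$ contains $p(Z')$ for a hyperplane $Z'\subset Z$, and we may take $\ell\in p(Z)$. By \eqref{first}, $H$ contains $x(c)$ and $y(c)$ for all $c\in Z'$. Since $|A_i|=2$, there is a nonzero $c\in Z'\cap K^{A_i}$, and $f(c,e_{w_i})\in Q(H)$. So $H$ does not preserve the $i$th branch. For the same reason it does not preserve the $j$th branch. This contradicts Lemma~\ref{branches}(b).

(b) Clearly $J\in\MG$. Let $I$ preserve the $i$th branch, and write $A_i=\{a,b\}$ and $w=w_i$. By Lemma~\ref{branches}(a), it suffices to show that $I$ does not contain $p_a$ and $p_b$ with $p\neq0$. Suppose it does. Using the action of $\GL_2(K)$, we may assume that $x_a,x_b\in I$. Then $y_a\notin I$, because $f_{aw}\notin Q(I)$.

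Let $k\in\Delta\setminus A_i$. The cubic
\[
x_kf_{aw}+x_wf_{ka}=-x_af_{wk}
\]
lies in $(I_1)\cap J_T$, hence in $I_1Q+VQ(I)$ by \eqref{cubics}. No element of $Q(I)$ involves $f_{aw}$ or $f_{bw}$. So there is a linear syzygy of $J_T$ with $m_{aw}\equiv x_k$ and $m_{bw}\equiv0$ modulo $I_1$. By \eqref{coeff} there are $\lambda,\mu\in K$ with
\[
x_k\equiv\lambda x_b+\mu y_b,\qquad \lambda x_a+\mu y_a\equiv0 \pmod{I_1}.
\]
Thus $\mu=0$ and $x_k\in I$. This shows that $x_\Delta\subset I$, contradicting (a).
\end{proof}

Let $Q_\Delta\subset Q$ be the span of the $f_{kl}$ with $k,l\in\Delta$.

\begin{Lemma}\label{noquadric}
We have $Q(I)\cap Q_\Delta=0$ for all $I\in\MG$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{stable}(b), the three ideals of every step considered below belong to $\MG$.

First, no member of $\MG$ contains both $x(c)$ and $y(c)$ for a nonzero $c\in K^\Delta$. Indeed, at a step where this property appears, $J$ contains $p(c)$ for some $p\neq0$, and we may take $\ell=p'(c)$. Then \eqref{second} contradicts Lemma~\ref{stable}(a).

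Second, no member of $\MG$ contains $p(c)$ and $p(d)$ with $p\ne0$ and $c,d\in K^\Delta$ linearly independent. Indeed, at a step where this property appears, we may assume that $p(c)\in J$ and $\ell=p(d)$. Then \eqref{first} contradicts the first assertion.

Now suppose that the lemma fails, and let $(I,J,H)$ be a step at which a nonzero $q\in Q(I)\cap Q_\Delta$ appears. By the normal form of alternating matrices, $q=\sum_{k=1}^rf(c_k,d_k)$, where the $c_k,d_k$ form a basis of a subspace $Z\subset K^\Delta$. Then $q$ is a nondegenerate quadratic form on the dual $X$ of the $4r$-dimensional space $V_Z=x(Z)+y(Z)$. Put $N=J_1\cap V_Z$. We have $q\equiv\ell m\not\equiv0$ modulo $(J_1)$, with $m\in H_1$. Since $q$ only involves $V_Z$, so do its factors modulo $(J_1)$. After changing $\ell$ and $m$ modulo $J_1$, we may therefore assume that $\ell,m\in V_Z\setminus N$ and $q\equiv\ell m$ modulo $(N)$. So $q$ vanishes on the subspaces $M,M'\subset X$ defined by $N+K\ell\subset I_1$ and $N+Km\subset H_1$, and these subspaces have the same dimension.

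We use the following classical facts, which hold in every characteristic \cite{Ch}. The maximal totally singular subspaces of $X$ have dimension $2r$ and form two connected families. Two of them lie in the same family if and only if their intersection has even dimension. A totally singular subspace of smaller dimension is contained in members of both families.

We claim that each family has a member containing $M$ or $M'$. This is clear if $\dim M<2r$. Let $\dim M=2r$. If $M=M'$, then on the $(2r+1)$-dimensional subspace defined by $N$ the form $q$ is a multiple of $\ell^2$. This subspace is then orthogonal to $M$, which is impossible. So $\dim(M\cap M')=2r-1$, and $M$ and $M'$ lie in different families. This proves the claim.

For $p\neq0$ let $\Lambda_p\subset X$ be defined by $p(Z)$. These are maximal totally singular subspaces, and they all lie in one family. Choose a member $M''$ of this family which contains $M$ or $M'$. The pairing $M''\times Z\to K$, $(z,c)\mapsto p(c)(z)$, is given by a square matrix which depends linearly on $p$. Its determinant vanishes for some $p\ne0$. For this $p$ we have $M''\cap\Lambda_p\ne0$, and hence $\dim(M''\cap\Lambda_p)\ge2$ by parity. The annihilators of $M''$ and $\Lambda_p$ in $V_Z$ intersect in the same dimension. Therefore $I_1$ or $H_1$ contains a two-dimensional subspace of $p(Z)$, contradicting the second assertion.
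\end{proof}

\begin{Lemma}\label{hilbert}
The Hilbert series of $R_T$ does not vanish at $t=-1$.
\end{Lemma}

\begin{proof}
Let $F$ be a graph with a vertex $w$ such that $N(w)=\{a,b\}$, where $a$ and $b$ are adjacent and simplicial in $F-w$. Write $h_F$ for the Hilbert series of $R_F$, and $g$ for that of $R_F/(x_w,x_a,x_b)$. Lemmas~\ref{regular} and~\ref{colon} give
\[
(1-t)h_F=h_{F-w}+tg,\qquad g=(1-t)h_F-th_{F-w}-th_{F-\{w,a\}} .
\]
Hence $(1-t)^2h_F=(1-t^2)h_{F-w}-t^2h_{F-\{w,a\}}$, and $h_F(-1)=-\frac14h_{F-\{w,a\}}(-1)$. Three applications of this formula lead from $T$ to a triangle, whose Hilbert series is $(1+2t)/(1-t)^4$. Thus $h_T(-1)=2^{-10}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{none}]
We have $Q(0)=0$ and $Q(\mm)=Q$. Call $I\in\MF$ \emph{critical} if $Q(I)\ne0$ and $\dim I_1$ is as small as possible, say $\dim I_1=s+1$. Let $(I,J,H)$ be a step with $I$ critical. Then $Q(J)=0$, so $J$ preserves all three branches, and the width is $h=\dim Q(I)\geq 1$ by \eqref{width}.

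Suppose that $h\ge2$. Then $H\in\MG$ by Lemma~\ref{branches}(b). Choose $m_1,m_2\in H_1$ which are linearly independent modulo $J_1$, and $q_1,q_2\in Q(I)$ with $q_k\equiv\ell m_k$ modulo $(J_1)$. The cubic $m_2q_1-m_1q_2$ lies in $(J_1)\cap J_T$, and hence in $J_1Q$ by \eqref{cubics}. This gives a linear syzygy $\sum m_{kl}f_{kl}=0$ with all $m_{kl}\in H_1$. It is nonzero, since it reduces to $m_2\otimes q_1-m_1\otimes q_2$ modulo $J_1\otimes Q$.

If this syzygy involves an edge of the $i$th branch, where $A_i=\{a,b\}$, then $f_{ab}\in Q(H)$ by \eqref{coeff}. Otherwise it is a sum of relations \eqref{HB} for triangles in $\Delta$. In that case
\[
m_{jk}=\sum_{l\in\Delta}(\lambda_{jkl}x_l+\mu_{jkl}y_l)\qquad (j,k\in\Delta),
\]
where $\lambda$ and $\mu$ are alternating and not both zero. The quadrics
\[
\sum_ky_km_{jk}=\sum_{k,l}\lambda_{jkl}x_ly_k,\qquad \sum_kx_km_{jk}=\sum_{k,l}\mu_{jkl}x_ky_l
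\]
lie in $Q(H)\cap Q_\Delta$, and one of them is nonzero for some $j$. In both cases we have a contradiction to Lemma~\ref{noquadric}.

Hence every step $(I,J,H)$ with $I$ critical has width $1$. Then $\dim H_1=s+1$ and $Q(H)\supset Q(I)\neq0$, so $H$ is critical as well. Since $Q(J)=0$, all steps in a chain from $0$ to $J$ have width $0$. Thus $J$ is generated by a regular sequence of $s$ linear forms, and
\[
\Hilb_{R/I}(t)=(1-t)^s\Hilb_R(t)-t\Hilb_{R/H}(t).
\]
We may apply the same formula to $H$, and so on. This gives the identity of power series
\[
\Hilb_{R/I}(t)=(1-t)^s\Hilb_R(t)/(1+t).
\]
The left side has no pole at $t=-1$. So $\Hilb_R(-1)=0$, contradicting Lemma~\ref{hilbert}.
\end{proof}

\section{The classification}
\label{three}

We now combine the results of the previous sections.

\begin{Theorem}\label{classification}
Let $G$ be a finite simple graph and $K$ any field. The following conditions are equivalent:
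\begin{enumerate}
\item[(a)] $R_F$ has a Koszul filtration for every induced subgraph $F$ of $G$;
\item[(b)] $G$ is chordal and contains no induced claw, tent or $T$;
\item[(c)] $G$ is claw-free and every block of $G$ is closed.
\end{enumerate}
\end{Theorem}

For the proof we need the fact that a graph is closed if and only if it is chordal and contains no induced claw, net or tent \cite[Theorem 7.10]{HHO}, together with the following lemma.

\begin{Lemma}\label{net}
Let $B$ be a $2$-connected chordal graph with no induced claw or tent. If $B$ contains an induced net, then it contains an induced $T$.
\end{Lemma}

\begin{proof}
Let the net consist of the triangle $a_1,a_2,a_3$ and the pendant vertices $v_1,v_2,v_3$, with $v_i$ adjacent to $a_i$. Let $\Delta$ be the set of vertices that are adjacent or equal to each of $a_1,a_2,a_3$.

A vertex $z\notin\Delta$ is adjacent to at most one $a_i$. Indeed, suppose that $z$ is adjacent to $a_1$ and $a_2$ but not to $a_3$. Since there are no claws at $a_1$ and $a_2$, it is adjacent to $v_1$ and $v_2$. Then $z,a_1,a_2,v_1,v_2,a_3$ induce a tent.

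Next, $\Delta$ is a clique. Indeed, let $z,z'\in\Delta$ be non-adjacent. Since there is no claw at $a_i$, each $v_i$ is adjacent to $z$ or $z'$. So we may assume that $z$ is adjacent to $v_1$ and $v_2$. Then $z,v_1,v_2,a_3$ induce a claw.

Let $C_i$ be the component of $B-\Delta$ containing $v_i$, and let $A_i$ be the set of vertices of $\Delta$ with a neighbor in $C_i$. Then $a_i\in A_i$, and $|A_i|\ge2$ because $B$ is $2$-connected. Some $w_i\in C_i$ is adjacent to all of $A_i$. To see this, represent the chordal graph $B$ as an intersection graph of subtrees of a tree \cite{Ga}, and apply the Helly property to the subtrees of the vertices of $A_i$ and the union of the subtrees of the vertices of $C_i$.

As $w_i\notin\Delta$, the set $A_i$ contains no $a_j$ with $j\ne i$. Hence $C_1,C_2,C_3$ are distinct, and the $w_i$ are pairwise non-adjacent. If $z\in A_1\cap A_2$, then $z,w_1,w_2,a_3$ induce a claw. By symmetry the $A_i$ are pairwise disjoint. Now $w_1,w_2,w_3$, together with two vertices from each $A_i$, induce $T$.
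\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
(a)$\Rightarrow$(b): The algebras of the claw, of the tent and of the cycles of length at least four are not Koszul over any field, see \cite{EHH2} and \cite[Section 4]{LMMP}. The graph $T$ is excluded by Theorem~\ref{none}.

(b)$\Rightarrow$(c): By Lemma~\ref{net} no block of $G$ contains an induced net, so all blocks are closed.

(c)$\Rightarrow$(a): A block of an induced subgraph of $G$ is an induced subgraph of a block of $G$. Hence (c) passes to induced subgraphs, and we may apply Theorem~\ref{blocks}.
\end{proof}

For $2$-connected graphs, the two methods discussed in the introduction thus lead to the same hereditary class.

\begin{Corollary}
Let $G$ be $2$-connected. Then $J_G$ has a quadratic Gr\"obner basis if and only if $R_F$ has a Koszul filtration for every induced subgraph $F$ of $G$.
\end{Corollary}

\begin{Remark}
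We obtain three hereditary classes of graphs, each properly contained in the next. Among the chordal graphs with no induced claw or tent, all define Koszul algebras. Excluding $T$ gives the class described by Theorem~\ref{classification}, and excluding the net gives the graphs with a quadratic Gr\"obner basis. We expect that the conditions of Theorem~\ref{classification} already follow from the existence of a Koszul filtration of $R_G$ alone. Our proof of Lemma~\ref{stable}(b) uses the exact shape of the branches of $T$ and does not give this.
\end{Remark}

\end{document}
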